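\documentclass[reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Certified Performance Estimator for Quantum Annealers:\\ Cancelling Persistent Errors by Gauge Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Persistent control errors make the performance of a quantum annealer depend on the gauge in which a problem is programmed. Existing methods rank a pool of gauges or search among them heuristically. For embedded problems on a thermal annealer, we give a score function that is computed from polynomially many test readouts and bounds the success probability from below, relative to an error-free device. We then construct, in polynomial time, a gauge in which the errors cancel one another. If the errors are independent, random and below a constant threshold, $O(\log n)$ idle qubits and couplers per term of an $n$-variable problem suffice to recover $90\%$ of the error-free success probability at inverse temperature of order $\log n$. The embedding strength exceeds its error-free value by a constant, however long the chains are. On the same embedding, every method that selects from a pool of random gauges needs exponentially many readouts to return the ground state of any instance with a unique optimum. The choice of gauge can therefore change how the time to solution scales.
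\end{abstract}

\maketitle

\section{Introduction}

Quantum annealers search for low-energy states of an Ising model whose coefficients are set by analog controls. At a fixed level of control error, the chance of solving the intended problem has been found to fall exponentially with its size~\cite{Albash}. Part of the error is persistent: it varies across the chip but can stay the same for weeks~\cite{PO16}. We ask how much of the resulting loss can be recovered by the way the problem is programmed.

The task is to minimize
\begin{equation}
H(z)=\sum_v h_v z_v+\sum_{u<v}J_{uv}z_uz_v
\end{equation}
over $z\in\{\pm1\}^n$, where $\abs{h_v},\abs{J_{uv}}\le1$. An embedding~\cite{Choi08} represents each variable by a connected set of qubits, called a chain. The couplers inside a chain are set to $-J_E$, with $0<J_E\le1$. If $N$ qubits are used, a gauge is a vector $g\in\{\pm1\}^N$. The field on qubit $i$ is multiplied by $g_i$, the coupler $ij$ by $g_ig_j$, and the readout of qubit $i$ by $g_i$. This has no effect on a perfect device, but it changes the signs with which the errors enter.

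Perdomo-Ortiz \emph{et al.}~\cite{PO15} introduced the elite mean, an average over the lowest observed energies, to choose $J_E$ and to pick the best of about a hundred random gauges. They measured gains of an order of magnitude and did not expect selection to alter the scaling. Later methods use genetic and related searches~\cite{Pelofske,Barbosa}, or update the gauge from the best sample seen~\cite{NDAR,NDAWS}. We know of no guarantee on the ground-state probability for any of them.

There are two other remedies. Measured errors can be subtracted by analog corrections~\cite{PO16,Chern}, down to the resolution of the controls, which was about $0.025$ for the fields in Ref.~\cite{PO16}. Alternatively, the problem can be encoded redundantly~\cite{Young,Pearson} or rewritten with a smaller range of coefficients~\cite{Ohno}. Repetition needs no knowledge of the errors. However, $k$ copies reduce the relative error only as $k^{-1/2}$, and Ref.~\cite{Albash} concluded that $k$ must grow as a power of $n$.

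We show that, for persistent errors, a well-chosen gauge improves $k^{-1/2}$ to $e^{-\Omega(k)}$ without any analog correction. The error on a logical coefficient is a signed sum of hardware errors, and the gauge controls the signs. We make each such sum exponentially small. We also keep all its partial sums bounded, which prevents the errors from breaking the chains.

Cancelling random mismatch by a combinatorial choice is known in circuit design as statistical element selection~\cite{Keskin}. The exponential accuracy of random subset sums is due to Lueker~\cite{Lueker}, and has been used for pruning neural networks~\cite{Pensia}. Our Lemma~\ref{lem:signs} adapts the covering argument of Refs.~\cite{Lueker,daCunha} to signed sums with bounded partial sums. We also use a theorem of B\'ar\'any and Grinberg~\cite{BG}. To our knowledge, the application to gauges, the score function and the lower bound for pools are new. The work is theoretical and reports no experiments or simulations.

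Readers interested in assessing a given gauge need only Secs.~\ref{sec:score} and~\ref{sec:guarantee}. Section~\ref{sec:select} constructs the gauge. Section~\ref{sec:param} sets $J_E$, states the main result and compares it with selection from a pool. Section~\ref{sec:concl} discusses limitations.

\section{Tuning an Embedded Problem}

We first fix how the problem is loaded. Choose a scale $0<\lambda\le1$. The field $\lambda h_v$ is placed on one designated qubit of chain $v$, and $\lambda J_{uv}$ on one designated coupler between chains $u$ and $v$. We call these elements \emph{carriers}. All other fields, and all other couplers between chains, are \emph{idle}: they are programmed to zero. Qubits outside the chains are switched off. The hardware graph has bounded degree $d$. Put
\begin{equation}
\Lambda=\lambda\max_v\Big(\abs{h_v}+\sum_u\abs{J_{uv}}\Big).
\end{equation}
Up to a constant, the programmed energy of a hardware state $s$ is
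\begin{equation}
E(s)=P(s)+2J_EW(s),
\end{equation}
where $P$ collects the carrier terms and $W$ counts the violated chain couplers. A state is \emph{correct} if $W(s)=0$ and it encodes a minimizer of $H$.

Our device model has three assumptions.
\begin{enumerate}
\item[(A1)] A qubit or coupler programmed to $x$ takes the value $x+\delta(x)$. Each element has its own function $\delta$, which is the same in every anneal and satisfies $\abs{\delta(x)}\le\eta$.
\item[(A2)] Across the chip, the errors $\delta(0)$ are independent. Each has a density of at least $q/(2\eta)$ on $[-\eta,\eta]$, for a constant $q>0$.
\item[(A3)] Readouts are independent Gibbs samples of the realized energy at inverse temperature $\beta\le\infty$. Test readouts use a known finite value $\beta_0$, which may equal $\beta$.
\end{enumerate}
Assumption (A1) allows gain errors and rounding by the controls. Assumption (A2) covers uniform errors ($q=1$) and truncated Gaussians. Assumption (A3) is a common idealization~\cite{Amin,Vuffray}, and $\beta=\infty$ is the perfect minimizer of Ref.~\cite{Albash}.

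In gauge $g$, after the readout has been transformed back, the realized energy is
\begin{equation}
E_g(s)=E(s)+\sum_ie_is_i+\sum_{ij}e_{ij}s_is_j .
\end{equation}
If $x_i$ and $x_{ij}$ are the ungauged programmed values, then $e_i=g_i\delta_i(g_ix_i)$ and $e_{ij}=g_ig_j\delta_{ij}(g_ig_jx_{ij})$. We write $p(g)$ for the probability that a readout is correct.

\subsection{Performance estimator: Partial sums of the errors}\label{sec:score}

We treat two settings. In each we arrange the errors into ordered lists and define the \emph{slack} $k$ of the embedding.

\emph{Field errors, any embedding.} Here the couplers between chains are exact, and (A2) is imposed only on qubits. Each chain gives one list, consisting of its errors $e_i$ in depth-first order along a spanning tree. The embedding has slack $k$ if every chain has at least $k$ idle qubits.

\emph{All errors, ladder embeddings.} Here every chain has a spanning path, cut into consecutive segments. The couplers between chains are partitioned into \emph{ladders}. A ladder joins a segment of one chain to a segment of another. Its couplers, or rungs, have distinct endpoints and are numbered so that the endpoints move monotonically along both segments. Each segment meets at most one ladder.

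A qubit that is not the endpoint of a rung is \emph{free}, and carrier qubits are required to be free. Each ladder gives a list of its errors $e_{ij}$. Each segment gives a list of its errors $e_i$, in the direction in which its ladder, if any, is numbered. The embedding has slack $k$ if every ladder has at least $k$ idle rungs and every segment has at least $k$ free idle qubits. Appendix~\ref{app:chimera} gives such an embedding of any $n$-variable problem in the Chimera graph, with $N=O(n^2k)$.

For $k\ge2$, both settings have at most $N$ lists, each with at most $N$ entries. Define
\begin{align}
R(g)&=\sum_{\text{lists}}\abs{\text{sum of the list}},\\
D(g)&=\max_{\text{lists}}\ \max_l\ \abs{\text{sum of its first $l$ entries}}.
\end{align}
The residual $R$ measures how far the logical problem is distorted. The discrepancy $D$ measures how much energy the errors can release when a chain breaks. With the margin
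\begin{equation}
M(g)=J_E-\Lambda-\eta-2D(g),
\end{equation}
our score function is
\begin{equation}
\Pi(g)=-2\beta R(g)-N\ln\big(1+e^{-2\beta M(g)}\big).
\end{equation}

Call a gauge \emph{admissible} if $g_i=1$ on carrier qubits and $g_ig_j=1$ on carrier couplers. Such a gauge changes the programmed values of the chain couplers and of nothing else. Each list entry is then a fixed number times $g_i$ or $g_ig_j$. One test program therefore scores all admissible gauges. It loads the carriers, with $g=1$, and sets the chain couplers to zero.

\begin{lemma}\label{lem:test}
Let $x=\min\{1/2,\beta_0\zeta/4\}$ and $\mu=(1+e^{2\beta_0(d+1)(\lambda+\eta)})^{-(d+1)}$. With probability at least $1-\theta$,
\begin{equation}
N_{\rm reads}=\Big\lceil\frac{3}{\mu x^2}\ln\frac{2^{d+2}N}{\theta}\Big\rceil
\end{equation}
test readouts determine every error in the test program to within $\zeta$, as an integer multiple of $\zeta$.
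\end{lemma}

\begin{proof}
All realized coefficients in the test are at most $\lambda+\eta$ in size. Hence each configuration of a qubit and its neighbors has probability at least $\mu$. By the Chernoff bound, its count lies within a factor $1\pm x$ of its mean, except with probability $2e^{-N_{\rm reads}\mu x^2/3}$. There are at most $2^{d+1}N$ counts, so all are this accurate with probability at least $1-\theta$.

When the neighbors of $i$ have values $y$, the realized local field on $i$ is
\[
f(y)=\frac1{2\beta_0}\ln\frac{\Pr(s_i=-1,\,y)}{\Pr(s_i=+1,\,y)} .
\]
The counts give $f(y)$ to within $2x/\beta_0\le\zeta/2$. The realized field is the uniform average of $f(y)$ over $y$, and the realized coupler $ij$ is the average of $y_jf(y)$. Subtract the programmed values and round to multiples of $\zeta$.
\end{proof}

\subsection{Performance guarantee}\label{sec:guarantee}

Our benchmark is a device with no errors and no need for an embedding. Let $p_0$ be the total probability of the minimizers of $H$ under the distribution proportional to $e^{-\beta\lambda H(z)}$. Let $\Delta$ be the gap between the two lowest distinct values of $H$.

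\begin{theorem}\label{thm:score}
In either setting, for every gauge and all errors obeying (A1):
\begin{enumerate}
\item[(a)] If $\beta<\infty$ and $M(g)\ge0$, then $p(g)\ge e^{\Pi(g)}p_0$.
\item[(b)] If $R(g)<\min\{M(g),\lambda\Delta/2\}$, then every ground state of $E_g$ is correct.
\item[(c)] For every $\beta<\infty$, $p(g)$ is at least $e^{-2\beta R(g)}$ times the success probability of an error-free device with the same embedding and chain strength $J_E-\eta-2D(g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a state $s$. Attach to each list entry the sign that multiplies it in $E_g$, namely $s_i$ or $s_is_j$. We claim that these signs change at most $2W(s)$ times along all lists together.

In the first setting, a depth-first walk uses each tree edge at most twice, and each sign change requires a violated edge on the corresponding part of the walk. In the second setting, the segment lists have at most $W(s)$ changes. A change between successive rungs requires a violated coupler between their endpoints on one of the two paths. These stretches of path share no edges, so the ladder lists add at most $W(s)$ changes. This proves the claim.

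For a list $a_1,\dots,a_r$ with partial sums $A_l$ and signs $y_l$, summation by parts gives
\[
\sum_{l=1}^r a_ly_l=A_ry_r-\sum_{l<r}A_l(y_{l+1}-y_l).
\]
The lists thus contribute at most $R+4DW(s)$ in absolute value. The errors on chain couplers contribute a constant, which we drop, and a term of size at most $2\eta W(s)$. Therefore
\begin{equation}\label{eq:relative}
\abs{E_g(s)-E(s)}\le R+2(\eta+2D)W(s).
\end{equation}
So $E_g\le P+R$ on correct states, while $E_g\ge P-R+2(J_E-\eta-2D)W$ on all states. Using these in the numerator and denominator of $p(g)$ proves (c).

Let $z(s)$ consist of the spins on the carrier qubits. A coupling term of $P(s)$ differs from its value in $\lambda H(z(s))$ only if one of its two chains is broken. At most $W(s)$ chains are broken, so $P(s)\ge\lambda H(z(s))-2\Lambda W(s)$. Hence
\begin{equation}\label{eq:lower}
E_g(s)\ge\lambda H(z(s))-R+2MW(s).
\end{equation}
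Correct states have energy at most $\lambda\min H+R$. Under the hypothesis of (b), Eq.~\eqref{eq:lower} puts every other state higher.

For (a), fix a spanning tree in each chain. A state is determined by $z(s)$ and the set of violated tree edges, which has at most $W(s)$ members. Summing Eq.~\eqref{eq:lower} gives
\[
\sum_se^{-\beta E_g(s)}\le e^{\beta R}\big(1+e^{-2\beta M}\big)^{N}\sum_ze^{-\beta\lambda H(z)} .
\]
Each correct state has weight at least $e^{-\beta R-\beta\lambda\min H}$. Dividing proves (a).
\end{proof}

Equation~\eqref{eq:relative} shows that, apart from $R$, the errors act only as a change in the penalty for breaking a chain.

\subsection{Gauge selection: Making the errors cancel}\label{sec:select}

In a random gauge, the partial sums of a list of length $L$ wander to order $\eta\sqrt L$. This is the Imry--Ma mechanism~\cite{ImryMa}, by which weak random fields break a long ferromagnetic chain. Field errors can be stopped from wandering by a greedy rule: give each idle error the sign opposite to the current partial sum. In the first setting this yields $D\le2\eta$ and $R\le2\eta n$ for arbitrary errors. To make $R$ negligible as well, we need the following lemma, proved in Appendix~\ref{app:signs}.

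\begin{lemma}\label{lem:signs}
Let $X_1,\dots,X_k\in[-1,1]$ be independent, with densities at least $q/2$ on $[-1,1]$, and let $0<\epsilon\le1$. Except with probability
\[
512\,\epsilon^{-2}e^{-q^2\lfloor k/2\rfloor/256},
\]
for every $t\in[-6,6]$ there are signs $\sigma_l$ such that
\[
\Big|\sum_{l\le k}\sigma_lX_l-t\Big|\le\epsilon,\qquad
\max_j\Big|\sum_{l\le j}\sigma_lX_l\Big|\le11+\frac\epsilon2 .
\]
\end{lemma}

We also use the two-dimensional case of the B\'ar\'any--Grinberg theorem~\cite{BG}. It states that any sequence of vectors in $[-\eta,\eta]^2$ can be given signs so that all partial sums lie in $[-4\eta,4\eta]^2$.

\begin{theorem}\label{thm:select}
In either setting, let $0<\epsilon\le1/8$ and $0<\theta<1$, and suppose that the slack satisfies
\begin{equation}\label{eq:slack}
k\ge1+\frac{512}{q^2}\ln\frac{512N}{\theta\epsilon^2}.
\end{equation}
With probability at least $1-\theta$ over the chip, the following holds for all instances on this embedding. From the estimates of Lemma~\ref{lem:test} with $\zeta=\epsilon\eta/N$, one can find in time polynomial in $N/\epsilon$ an admissible gauge with
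\begin{equation}\label{eq:achieved}
D(g)\le17\eta,\qquad R(g)\le3\epsilon\eta N .
\end{equation}
\end{theorem}

\begin{proof}
Call an entry \emph{adjustable} if it belongs to an idle rung or to a free idle qubit. In the first setting, count all qubits as free. Apply Lemma~\ref{lem:signs} to the adjustable entries of each list, divided by $\eta$. By Eq.~\eqref{eq:slack} and a union bound, its conclusion holds for all lists with probability at least $1-\theta$. This event involves only idle errors, so it does not depend on the instance. Assume that it occurs. Note that every estimated partial sum is within $N\zeta=\epsilon\eta$ of the true one.

We first show how to \emph{balance} one list. Suppose its other entries are already fixed and have partial sums of size at most $(5+2\epsilon)\eta$. Take $t\eta$ to be minus their total, so that $\abs t\le6$. Lemma~\ref{lem:signs} gives signs for the adjustable entries such that the whole list has total at most $\epsilon\eta$, and partial sums at most $(16+5\epsilon/2)\eta$, in absolute value. With these signs, the estimated total is at most $2\epsilon\eta$ and the estimated partial sums are at most $16.5\eta$.

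Dynamic programming finds some choice of signs that meets these two bounds on the estimates. It records which multiples of $\zeta$ in $[-16.5\eta,16.5\eta]$ can be reached after each entry, using $O(N^2/\epsilon)$ states. For the signs it finds, the true total is at most $3\epsilon\eta$ and the true partial sums are at most $17\eta$.

In the first setting, the only fixed entry of a list is its carrier, so we balance each list and are done. For ladder embeddings we proceed in three steps.

\emph{Step 1: rungs.} For the $l$th rung $i_lj_l$ of a ladder, let $\gamma_l=g_{i_l}g_{j_l}$. Set $\gamma_l=1$ on the carrier, if there is one. Choose the other $\gamma_l$ by balancing the ladder's list.

\emph{Step 2: endpoints.} Put $g_{i_l}=\tau_l$ and $g_{j_l}=\gamma_l\tau_l$. Any signs $\tau_l$ preserve Step 1. The pair of field errors at rung $l$ is
\[
\tau_l\big(\delta_{i_l}(0),\,\gamma_l\delta_{j_l}(0)\big).
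\]
By the B\'ar\'any--Grinberg theorem, some choice of the $\tau_l$ keeps both coordinates of every partial sum within $4\eta$. Dynamic programming on pairs of multiples of $\zeta$ therefore finds a choice whose estimated partial sums are within $(4+\epsilon)\eta$. Its true partial sums are within $(4+2\epsilon)\eta$. Different ladders have no endpoints in common, so these choices do not conflict.

\emph{Step 3: free qubits.} Set $g_i=1$ on carrier qubits. The fixed entries of a segment's list are now the endpoints of one ladder and at most one carrier. Their partial sums are at most $(5+2\epsilon)\eta$. Balance the list using the free idle qubits, whose signs affect no other list.

Every list is now balanced, and there are at most $N$ lists. This gives Eq.~\eqref{eq:achieved}.
\end{proof}

The logarithmic dependence on $\epsilon$ is optimal. Suppose the error densities are at most $\rho/\eta$, and consider $k$ idle errors plus an independent offset. For each of the $2^k$ choices of signs, the total lies in $[-\epsilon\eta,\epsilon\eta]$ with probability at most $2\rho\epsilon$. Reaching this accuracy with constant probability therefore requires $k\ge\log_2(1/\epsilon)-O(1)$.

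\subsection{Joint strategy for embedding strength and gauge}\label{sec:param}

The construction does not involve $J_E$, so the two choices need not be iterated. One runs the test program, builds the gauge, and then sets
\begin{equation}\label{eq:JE}
J_E\ge\Lambda+35\eta+\frac{\ln(20N)}{2\beta}.
\end{equation}
The first term is the usual error-free requirement~\cite{Choi08}, and the last suppresses thermal breaks. The errors cost only the middle term, whatever the length of the chains. This leads to our main result.

\begin{corollary}\label{cor:main}
Let $\eta\le1/70$, $\Lambda\le1/4$ and $J_E=1$. In either setting, each of the following holds with probability at least $1-2\theta$ over the chip and the test readouts.
\begin{enumerate}
\item[(a)] If $2\ln(20N)\le\beta<\infty$, then a slack of $O(q^{-2}\log(\beta N/\theta))$ suffices for the constructed gauge to satisfy $p(g)\ge0.9\,p_0$.
\item[(b)] If $\beta=\infty$, then a slack of $O(q^{-2}\log(N/\theta\Delta'))$, where $\Delta'=\min\{1,\lambda\Delta\}$, suffices for the constructed gauge to satisfy $p(g)=1$.
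\end{enumerate}
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:test} with Theorem~\ref{thm:select}. The margin is $M\ge3/4-35\eta\ge1/4$. For (a), take $\epsilon=1/(2\beta N)$. Then $2\beta R\le3\eta<1/20$ and $Ne^{-2\beta M}\le1/20$, so $\Pi\ge-1/10$ and Theorem~\ref{thm:score}(a) applies. For (b), take $\epsilon=\Delta'/(8N)$. Then $R\le3\eta\Delta'/8<\min\{1/4,\lambda\Delta/2\}$ and Theorem~\ref{thm:score}(b) applies.
\end{proof}

Fix $\eta$, $q$ and $\theta$, and let $\beta$ (in case (a)) or $1/\Delta'$ (in case (b)) be at most polynomial in $n$. The slack is then $O(\log n)$, and every problem fits on $O(n^2\log n)$ Chimera qubits. With field errors alone, any embedding whose chains have at least $C\log N$ qubits, for a suitable constant $C$, can be used unchanged.

For constant $\beta_0$, case (a) uses $O(\beta^2N^4\log N)$ test readouts. The number stays polynomial for $\beta_0=O(\log N)$, and it does not depend on how small $p_0$ is. At temperatures too high for the corollary, Theorem~\ref{thm:score}(c) still gives $90\%$ of the performance of the error-free embedded device at chain strength $J_E-35\eta$, with $\epsilon=\min\{1/8,1/(2\beta N)\}$.

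We now compare with selection from a pool. A \emph{pool method} draws its candidate gauges independently of the chip's errors and reads each at least once. It may then distribute further readouts among them, and vary $J_E$ and $\lambda$, by any rule. This includes the elite mean of Ref.~\cite{PO15}, and even an estimator that knows every $p(g)$ exactly.

\begin{theorem}\label{thm:pool}
Suppose the errors are independent, symmetrically distributed, bounded by $\eta$ and unaffected by the programmed values, and that the field errors obey (A2). Partition the qubits into $m$ blocks. Suppose that, in every program used, the fields in each block and the couplers leaving it have total absolute value at most $\Lambda'$. Suppose also that each block has at least $8(3+\Lambda'/\eta)^2/q$ qubits. If there are $G$ correct states, then for every $\beta\le\infty$ a pool method with $T$ readouts returns one with probability at most
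\begin{equation}
G\,T^2\,(3/4)^m .
\end{equation}
The probability is over the chip, the pool and the readouts.
\end{theorem}

The proof is in Appendix~\ref{app:pool}. It allows the coefficients to be spread over the hardware in any way. The theorem has two consequences.

\emph{Time to solution.} Take uniform errors with a constant $\eta\le1/70$, and the embedding of Corollary~\ref{cor:main}. Let the blocks be the chains, so that $m=n$ and $\Lambda'$ is a constant bound on $\Lambda$. The chains have more than $k$ qubits, so the size condition holds for large $n$. For \emph{every} instance with a unique optimum, a pool method then needs $\Omega((4/3)^{n/2})$ readouts. On the same chip, the constructed gauge needs $O(1/p_0)$ readouts after a polynomial test, and a single readout when $\beta=\infty$.

\emph{Redundancy.} A pool method cannot escape by using a different embedding of similar size. Let the chains have at most $L$ qubits, and put $r=\lceil8(3+2L/\eta)^2/q\rceil$. Consider $n/r$ disjoint ferromagnetic paths of $r$ logical spins, each with a unit field at one end. However these coefficients are spread over the corresponding chains, within the hardware range $\abs{x_i}\le2$, each path forms a block with $\Lambda'=2L$. A pool method thus needs $\Omega((4/3)^{n/2r})$ readouts, which is superpolynomial unless $L=\Omega(\sqrt{n/\log n})$. Our construction handles the same instances with $L=O(\log n)$; see Appendix~\ref{app:chimera}.

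\section{Conclusions}\label{sec:concl}

We have given a score function that certifies the success probability of a gauge, and an efficient way to find a gauge with a good score. For embedded problems, this removes the exponential loss caused by persistent errors of constant size, with logarithmic redundancy and a constant increase in chain strength. Theorem~\ref{thm:pool} supports the expectation of Ref.~\cite{PO15} that ranking random gauges leaves the cost exponential. Corollary~\ref{cor:main} shows that constructing the gauge does not share this limitation. It recovers the performance of the error-free sampler, whose own success probability $p_0$ may of course be small.

The guarantees are only as good as the model. They do not cover drift between anneals, or crosstalk that makes one element's error depend on the settings of others. Both occur in hardware~\cite{PO16,King}, and added elements bring additional drift. The guarantees concern the final Hamiltonian and its Gibbs state, and say nothing about the annealing time needed to reach that state. A problem that fills the chip natively has no slack and must first be embedded in a larger chip. Finally, Theorem~\ref{thm:pool} counts correct readouts and does not address repair by majority voting or local search.

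We have not optimized the constants, and the slack in Eq.~\eqref{eq:slack} is far too large for present devices. The dynamic program and the score can nevertheless be used at any slack, with looser target bounds. Measuring how much slack is needed in practice is a natural next step.

\appendix

\section{Ladder embeddings in the Chimera graph}\label{app:chimera}

The Chimera graph is a square array of cells. In each cell we use at most two qubits: one coupled to its counterparts on the left and right, and one coupled to its counterparts above and below. These horizontal and vertical qubits are also coupled to each other.

A \emph{drawing} assigns to each logical variable a self-avoiding path on the square grid. Paths may meet only at crossings, where one goes straight horizontally and the other straight vertically. We require that coupled variables cross and that every path has a crossing. As in the standard clique embedding~\cite{Choi11}, the paths $(0,v)\to(v,v)\to(v,n+1)$ form a drawing of the complete graph. A path graph can be drawn as a staircase of segments of bounded length.

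Let $k'$ be the odd one of $k+1$ and $k+2$. Stretch the drawing by $k'+1$ horizontally and by $4$ vertically. At each crossing $(x,y)$, reroute the vertical path so that it zigzags between rows $y+1$ and $y-1$ through columns $x,\dots,x+k'-1$, starting and ending downward. It then returns to column $x$ along row $y-2$. These detours are disjoint. Each replaces one crossing by $k'$ crossings that are consecutive along both paths.

Now double the scale and identify grid points with cells. A chain takes the horizontal qubit wherever its path has a horizontal edge, and the vertical qubit wherever it has a vertical edge. Each chain is then a path of qubits.

If two used qubits in neighboring cells are coupled, one of them is the midpoint of a doubled edge, so both lie on the same chain. The only couplers between chains are therefore those at crossings. Each group of $k'$ crossings is a ladder, and a free qubit lies between any two successive rungs on each chain. Cut the chains into segments between the groups, and put each carrier qubit at an end of its chain.

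This is a ladder embedding with slack $k$. Each chain is $O(k)$ times as long as its original path. Hence $N=O(n^2k)$ for the complete graph, and chains have length $O(k)$ for disjoint unions of path graphs.

\section{Signed sums with bounded partial sums}\label{app:signs}

We prove Lemma~\ref{lem:signs}. A greedy choice of signs keeps the partial sums bounded, and reversing some of those signs then reaches the target.

\emph{Greedy signs.} Let $r=\lfloor k/2\rfloor$, $c_0=0$ and $\sgn0=1$. For $j=1,\dots,r$, give both $X_{2j-1}$ and $X_{2j}$ the sign
\[
\kappa_j=-\sgn(c_{j-1})\sgn(X_{2j-1}+X_{2j}),
\]
and put $c_j=c_{j-1}+\kappa_j(X_{2j-1}+X_{2j})$. Then $\abs{c_j}\le2$ for all $j$. If $k$ is odd, sign $X_k$ against $c_r$. The final greedy sum $c$ satisfies $\abs c\le2$.

Reversing the sign of $X_{2j-1}$ changes the sum by $Z_j=2\sgn(c_{j-1})Y_j$, where
\[
Y_j=X_{2j-1}\sgn(X_{2j-1}+X_{2j}).
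\]
The value $Y_j=y$ arises when $X_{2j-1}=y$ and $X_{2j}\ge-y$, or when $X_{2j-1}=-y$ and $X_{2j}<y$. So $Y_j$ has density at least $q^2(1+y)/2$ on $[-1,1]$, and hence at least $q^2/4$ on $[-\frac12,\frac12]$. Given the earlier pairs, $Z_j$ therefore has density at least $q^2/8$ on $[-1,1]$.

\emph{Growth of the reachable set.} Let $I=[-8,8]$ and $U_0=[-\epsilon/2,\epsilon/2]$, and define
\[
U_j=U_{j-1}\cup\big((U_{j-1}+Z_j)\cap I\big).
\]
Write $u_j=\abs{U_j}/16$. Then $u_{j-1}\le u_j\le2u_{j-1}$.

For $U\subseteq I$ with $\abs U=16u$, let $A(U)$ be the area of the set of pairs $(x,y)\in U\times(I\setminus U)$ with $\abs{x-y}\le1$. We claim that $A(U)\ge u(1-u)$.

Given any $(x,y)\in U\times(I\setminus U)$, put $x_l=x+l(y-x)/16$. For some $l\in\{0,\dots,15\}$, the pair $(x_l,x_{l+1})$ belongs to the set just defined. The linear map $(x,y)\mapsto(x_l,x_{l+1})$ has determinant $1/16$. Summing over $l$ gives $\abs U\,\abs{I\setminus U}\le256A(U)$, which is the claim.

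Conditioning on the earlier pairs and writing $u=u_{j-1}$, we obtain
\[
\Ex[u_j-u]\ge\frac1{16}\cdot\frac{q^2}8A(U_{j-1})\ge\frac{q^2}{128}u(1-u).
\]
Let $\Psi_j=1/u_j-1$. Since $u_j\le2u$, we have $\Psi_{j-1}-\Psi_j\ge(u_j-u)/(2u^2)$. The conditional mean of $\Psi_j$ is therefore at most $(1-q^2/256)\Psi_{j-1}$. As $\Psi_0\le16/\epsilon$,
\[
\Ex\Psi_r\le(16/\epsilon)\,e^{-q^2r/256}.
\]
If $\abs{I\setminus U_r}\ge\epsilon/2$, then $\Psi_r\ge\epsilon/32$. By Markov's inequality, this has probability at most $512\epsilon^{-2}e^{-q^2r/256}$.

\emph{Reaching the target.} Otherwise, every point of $I$ is within $\epsilon/2$ of $U_r$. For $\abs t\le6$, this applies to $t-c$. By construction, each point of $U_r$ has the form $x_0+\sum_{j\in S}Z_j$, where $\abs{x_0}\le\epsilon/2$ and all the intermediate sums lie in $I$. Reverse the sign of $X_{2j-1}$ for $j\in S$. The total is then within $\epsilon$ of $t$. At the end of each pair the partial sum has size at most $2+8+\epsilon/2$, and one further term adds at most $1$. \qed

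\section{A bound against selection from random pools}\label{app:pool}

We prove Theorem~\ref{thm:pool}. Fix a gauge $g$, a correct state $s^*$ and a finite $\beta$. For $y\in\{\pm1\}^m$, let $s^y$ be $s^*$ with each block $Q$ multiplied by $y_Q$. Define
\[
F_Q=\sum_{i\in Q}e_is_i^*,\qquad
B_{QQ'}=\sum_{i\in Q,\,j\in Q'}e_{ij}s_i^*s_j^* .
\]
These variables are independent and symmetric. Reversing a set of blocks raises the programmed energy by at most $2\Lambda'$ per block. Hence
\begin{multline*}
E_g(s^y)-E_g(s^*)\le\sum_Q(F_Q-\Lambda')(y_Q-1)\\
+\sum_{Q<Q'}B_{QQ'}(y_Qy_{Q'}-1).
\end{multline*}

Let $\Phi(x)$ be the Gibbs probability of $y=(1,\dots,1)$ for the energy $\sum x_Qy_Q+\sum B_{QQ'}y_Qy_{Q'}$. Keeping only the states $s^y$ in the partition function shows that $s^*$ is read with probability at most $\Phi(F-\Lambda')$. This bound holds simultaneously for all programs allowed by the theorem, whatever their $J_E$ and $\lambda$. The function $\Phi$ is nonincreasing in each $x_Q$, and the limit $x_Q\to-\infty$ pins $y_Q=1$.

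By (A2) and the size of the blocks, the variance $\sigma_Q^2$ of $F_Q$ is at least $\abs Qq\eta^2/3\ge\frac83(\Lambda'+3\eta)^2$. The Berry--Esseen theorem~\cite{Shevtsova} bounds the distance between the distribution function of a sum of independent centered variables $\xi_i$ and that of the matching Gaussian by $0.6\sum\Ex\abs{\xi_i}^3/\sigma^3$. Here this is at most $0.6\eta/\sigma_Q$. For every real $x$, it follows that
\[
\Pr(x<F_Q\le x+\Lambda')\le\frac{0.4\Lambda'+1.2\eta}{\sigma_Q}\le\frac14 .
\]
Thus, for any bounded, continuous, nonincreasing $\varphi\ge0$,
\begin{multline*}
\Ex\varphi(F_Q-\Lambda')-\Ex\varphi(F_Q)\\
=\int\Pr(x<F_Q\le x+\Lambda')\,(-d\varphi(x))\le\tfrac14\varphi(-\infty).
\end{multline*}

Apply this inequality to each block in turn. It gives
\[
\Ex\,\Phi(F-\Lambda')\le\sum_S4^{-\abs S}\,\Ex\,\Phi_S,
\]
where $S$ ranges over sets of blocks, and $\Phi_S$ is $\Phi(F)$ with the blocks in $S$ pinned.

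For $Q\notin S$, changing the signs of $F_Q$ and of all $B_{QQ'}$ preserves their joint law and reverses $y_Q$. All $2^{m-\abs S}$ configurations of the unpinned blocks therefore have the same mean probability, so $\Ex\,\Phi_S=2^{-(m-\abs S)}$. Consequently
\[
\Ex\,\Phi(F-\Lambda')\le\Big(\frac14+\frac12\Big)^m .
\]
Bounded convergence extends this to $\beta=\infty$.

A pool method with $T$ readouts has at most $T$ gauges. Given the chip, the pool and the earlier readouts, its next readout is correct with probability at most the sum of $\Phi(F-\Lambda')$ over these gauges and the $G$ correct states. This sum has mean at most $GT(3/4)^m$. A union bound over the $T$ readouts completes the proof. \qed

\end{document}
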